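# Task-Based Quantization for Products of Non-Gaussian Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large matrix products are commonly computed from separately quantized factors. The optimal tradeoff between rate and mean-squared error (MSE) is known when the entries are i.i.d. Gaussian. Ordentlich and Polyanskiy asked whether an eigenvalue inequality behind that result holds for every entry distribution, which would give a single-letter formula in terms of the scalar distortion-rate function. We show that both the inequality and the formula are false. Moreover, for every $N$ there is a source for which all test channels acting on at most $N$ entries are suboptimal. The better quantizer nulls one mode and equalizes the variances by a rotation. We also prove that, for every source, the formula is exact from $1.772$ bits per entry upward and is never off by more than $0.056$. For two-point sources it is exact at all rates.

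## I. Introduction

A quantizer is usually judged by how well it reproduces its input. When two matrices are quantized in order to be multiplied, only the error in the product matters. This is an instance of *task-based quantization*.

Shlezinger, Eldar and Rodrigues [1] studied the linear estimation task with identical scalar quantizers. Their design rests on a separation: the task depends on the *spectrum* of a covariance matrix, while the cost of quantization depends on its *diagonal*. They choose the spectrum by waterfilling, which may null some modes, and then rotate so that all entries have the same variance.

The limits of quantized matrix multiplication were studied by Ordentlich and Polyanskiy [2]. Let the entries be i.i.d. with a zero-mean, unit-variance law $P$, whose rate-distortion and distortion-rate functions are $R_P$ and $D_P$. It is shown in [2] that entrywise test channels and time sharing achieve the normalized MSE

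$$\mathsf D_1(R)=\text{lower convex envelope of }\ 2D_P(R)-D_P(R)^2, \tag{1}$$

and that this is optimal for Gaussian $P$. The converse uses the inequality

$$I(\mathbf u;Y)\ \ge\ \sum_{i=1}^m R_P(\lambda_i), \tag{2}$$

where $\mathbf u\sim P^{\otimes m}$ and $\lambda_i$ are the eigenvalues of $\mathbb E\,\mathrm{Cov}(\mathbf u|Y)$. Proving or disproving (2) for general $P$ is posed in [2] as an open problem, with the remark that (2) would make (1) optimal for every source. For non-Gaussian $P$, [2] gives a Shannon-type lower bound, which is vacuous for discrete sources.

The inequality is plausible: Zamir and Feder [3] showed that an orthogonal projection of i.i.d. variables has at least the entropy of a coordinate projection of the same rank. The recent works [4]–[6] treat Gaussian weights with only one factor quantized, and so concern a different problem. We know of no earlier resolution of either question.

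### A. Main Contributions

We first derive a converse for arbitrary $P$. It shows that (1) is optimal at all rates of at least $1.772$ bits, and within $0.056$ of optimal at every rate.

Next, we show that (1) can fail at low rates. Here a separation similar to that of [1] appears. The error in the product depends on the spectrum of the covariance of the reconstruction. For the sources we construct, the rate saved relative to a Gaussian source depends, to first order, on its diagonal. Nulling one mode and applying a Hadamard rotation optimizes both at once. No bounded block length can do so for all sources.

Finally, we apply the results to two families. Inequality (2) holds for every two-point source, and it fails for smooth densities arbitrarily close to the Gaussian one.

### B. Organization and Notations

Section II states the problem. Section III treats entrywise quantization, and Section IV constructs the quantizer that improves on it. Section V gives the applications and Section VI concludes. Longer proofs appear in the appendix.

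Vectors and matrices are in boldface, $\preceq$ is the semidefinite order, and $\|\cdot\|$ is the Euclidean or operator norm. The standard Gaussian density on $\mathbb R^m$ is $\gamma_m$, with $\gamma=\gamma_1$, and $Z\sim\gamma$. Rates are in nats unless stated otherwise. We write $g(\delta)=-\frac12\ln(1-\delta)$.

## II. Preliminaries and Problem Statement

### A. Preliminaries in Quantization Theory

**Definition 1 (Test channel).** An $m$-letter test channel is a random variable $Y$ jointly distributed with $\mathbf u\sim P^{\otimes m}$. Its *explained covariance* is $\mathbf M=\mathrm{Cov}(\mathbb E\{\mathbf u|Y\})$, and its *error covariance* is $\mathbf K=\mathbf I-\mathbf M$.

**Definition 2 (Rate-distortion function).** For $D\in(0,1]$, $R_P(D)$ is the infimum of $I(u;Y)$ over one-letter test channels with error variance at most $D$. We set $R_P(0)=\lim_{D\downarrow0}R_P(D)$.

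The error variance may be taken to equal $D$, since randomly erasing $Y$ raises it continuously to one without increasing $I(u;Y)$.

### B. Problem Formulation

Let $\mathbf A\in\mathbb R^{n\times a}$ and $\mathbf B\in\mathbb R^{n\times b}$ be independent, with i.i.d. entries of law $P$. They are encoded separately into $naR$ and $nbR$ nats, and a decoder forms $\hat{\mathbf C}$ from the two messages. The quantity of interest is

$$\mathsf D(R)=\limsup_{n\to\infty}\ \inf\ \frac1{nab}\,\mathbb E\|\mathbf A^T\mathbf B-\hat{\mathbf C}\|_F^2,$$

where the infimum is over encoders and decoders, and $a,b$ may depend on $n$.

Let $\mathsf D_m(R)$ be the lower convex envelope of

$$R\mapsto 1-\sup\left\{\tfrac1m\mathrm{Tr}(\mathbf M^2):\ I(\mathbf u;Y)\le mR\right\},$$

taken over $m$-letter test channels. For $m=1$ this is (1). The following reduction is essentially that of [2].

**Proposition 1.** *For every $R>0$, $\ \mathsf D(R)=\inf_{m\ge1}\mathsf D_m(R)$.*

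*Proof:* See Appendix A.

A convex envelope is determined by its supporting lines. Hence, for $R>0$,

$$1-\mathsf D_m(R)=\inf_{\mu>0}\frac{\Lambda_m(\mu)+R}{\mu},\qquad \Lambda_m(\mu)=\frac1m\sup_Y\left\{\mu\,\mathrm{Tr}(\mathbf M^2)-I(\mathbf u;Y)\right\}. \tag{3}$$

Our analysis compares $\Lambda_m$ with $\Lambda_1$.

## III. Entrywise Quantization

We begin with a valid substitute for (2), in which Cholesky pivots replace eigenvalues. The pivots of $\mathbf K'=\mathbf L\mathbf L^T$, with $\mathbf L$ lower triangular, are $d_j=(\mathbf L)_{j,j}^2$.

**Lemma 1.** *Consider an $m$-letter test channel, and let $\mathbf K'$ be positive definite with $\mathbf K\preceq\mathbf K'\preceq\mathbf I$. Let $d_j$ and $\lambda_j$ be its pivots and eigenvalues. If $G\le R_P$ on $(0,1]$ and $G$ is concave in $\ln D$, then*

$$I(\mathbf u;Y)\ \ge\ \sum_{j=1}^mR_P(d_j)\ \ge\ \sum_{j=1}^m G(\lambda_j).$$

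*The first inequality does not require $G$.*

*Proof:* See Appendix B.

The pivots are prediction error variances, so Lemma 1 is a converse counterpart of predictive coding [5], [7]. It leads to the following result.

**Theorem 1.** *Let $D_*\approx0.2847$ be the root in $(0,\frac12)$ of $1-D=2D\ln(1/D)$, and let $\mu_*=1/(4D_*(1-D_*))\approx1.228$. For every zero-mean, unit-variance $P$:*

1. *$\mathsf D(R)=\mathsf D_1(R)$ for $R\ge\mu_*$ nats, and in particular for $R\ge1.772$ bits.*
2. *$\mathsf D_1(R)-0.056\le\mathsf D(R)\le\mathsf D_1(R)$ for all $R>0$.*
3. *If $R_P$ is concave in $\ln D$, then (2) holds and $\mathsf D(R)=\mathsf D_1(R)$ for all $R>0$.*

*Proof:* See Appendix C.

Theorem 1 needs no density and no moments beyond the second. It confines any failure of (1) to low rates, where we now show that failure occurs.

## IV. Task-Based Quantization Systems Design

### A. Model Assumptions

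Fix $N\ge1$. Let $k$ be the smallest power of two with $k\ge8$ and $k>N$. For a small parameter $t>0$, set

$$\kappa=1-\tfrac1k,\qquad \varepsilon=\sqrt t,\qquad \ell=16\kappa t.$$

From here on, limits are taken as $t\to0$. The positive constants $C,c$, and those implicit in $O(\cdot)$, depend only on $N$.

Define coefficients $a_j$ and functions $\hat h,h$ by

$$\hat h(y)=-\sin^6y-\ell\sin^4y=\sum_{j=0}^3a_j\cos 2jy,\qquad h(u)=\sum_{j=0}^3a_je^{2j^2}\cos 2ju.$$

Then $|h|\le C$ and $\mathbb E\,h(y+Z)=\hat h(y)$. The Taylor coefficients of $\hat h$ are therefore multiples of the Hermite coefficients of $h$. Since $\hat h(y)=O(y^4)$, the function $h$ is orthogonal in $L^2(\gamma)$ to all polynomials of degree at most three. For small $t$, it follows that

$$P_t(du)=\gamma(u)\,(1+\varepsilon h(u))\,du$$

is a probability law with zero mean and unit variance.

**Lemma 2.** *For small $t$ and all $\delta\in[0,1)$, we have $R_{P_t}(1-\delta)\ge g(\delta)-\varepsilon\Psi(\delta)$, where*

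$$\Psi(\delta)\le C(\delta+t)^3, \tag{4}$$

$$\Psi(\delta)\le16\,\delta\left[\kappa^2t^2-(\delta-\kappa t)^2\right]+Ct^4\quad\text{when }\delta\le\tfrac{14}{13}t. \tag{5}$$

*Proof:* See Appendix D.

The term $\varepsilon\Psi$ bounds the rate saved relative to a Gaussian source. The leading term of (5), per unit of explained variance, peaks at $\delta=\kappa t$. Below, this value is attained by a two-point reconstruction. Such discrete reconstructions are typical where the Shannon lower bound is not tight [8].

We next choose an objective that favors eigenvalues $0$ and $t$. Let

$$c_0=\min\Big\{\sum_{j=1}^N\pi_j(\pi_j-\kappa)^2:\ \boldsymbol\pi\in[0,1]^N,\ \sum_j\pi_j\text{ is a positive integer}\Big\}.$$

The feasible set is compact. A zero value would require $\kappa i$ to be an integer for some $1\le i\le N<k$, which is impossible. Thus $c_0>0$.

Put $\theta=16\kappa^2-16c_0/N$. Let $q_0$ be the quadratic with $q_0(0)=0$, $q_0(t)=g(t)$ and $q_0'(t)=g'(t)$, and define

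$$q(\delta)=q_0(\delta)-\theta\varepsilon t\,\delta(2t-\delta)=\alpha\delta^2+\beta\delta.$$

Then $\alpha\to\frac14$ and $\beta\to\frac12$, and

$$q(t)=g(t)-\theta\varepsilon t^3,\qquad q'(t)=g'(t). \tag{6}$$

Since $g'''\ge1$ on $[0,1)$, the Hermite interpolation remainder gives

$$g(\delta)-q(\delta)\ge\tfrac16\delta(\delta-t)^2+\theta\varepsilon t\,\delta(2t-\delta),\qquad \delta\in[0,1). \tag{7}$$

For the source $P_t$, let

$$J_m=\frac1m\sup_Y\left\{\mathrm{Tr}\,q(\mathbf M)-I(\mathbf u;Y)\right\}.$$

### B. Task-Based Quantizer Design

By (7), the eigenvalues of $\mathbf M$ should be near $0$ or $t$. By (5), its diagonal entries should be near $\kappa t$. We meet both requirements by nulling one of $k$ modes and rotating the rest to equal variance, which resembles the design in [1].

Let $\mathbf b_1,\dots,\mathbf b_k\in\{\pm1\}^k$ be the rows of a Hadamard matrix, with $\mathbf b_1$ the all-ones vector. Let $\boldsymbol\Pi=\mathbf I-\mathbf b_1\mathbf b_1^T/k$. The reconstruction points are

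$$\pm\sqrt{\kappa t}\,\mathbf b_i,\qquad i=2,\dots,k.$$

Their uniform distribution $Q$ has covariance $t\boldsymbol\Pi$. This matrix has eigenvalues $t,\dots,t,0$ and constant diagonal $\kappa t$. Given $\mathbf u$, the test channel selects the point $\mathbf y$ with probability proportional to $\exp(\mathbf y^T\mathbf u/(1-t))$.

**Proposition 2.** *For small $t$, this test channel achieves $J_k\ge c\,\varepsilon t^3$.*

*Proof:* See Appendix E.

### C. Suboptimal Quantization Systems

A shorter block cannot meet both requirements, because a positive multiple of $t$ cannot be split into fewer than $k$ parts of size $\kappa t$.

**Proposition 3.** *For every $m\le N$, $\ J_m\le o(\varepsilon t^3)$.*

*Proof:* See Appendix F.

The objective $q$ has a linear term that is absent from (3). We supply this term by adding rare large values to the source. They carry about half of its variance and cost almost no rate. This yields our main result.

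**Theorem 2.** *For every $N\ge1$ there are a zero-mean, unit-variance law $P$ with a smooth positive density, and a rate $R>0$, such that*

$$\mathsf D(R)<\min_{m\le N}\mathsf D_m(R).$$

*The inequality remains strict if time sharing among the block lengths $m\le N$ is allowed.*

*Proof:* See Appendix G.

The case $N=1$ disproves the optimality of (1). The general case shows that the infimum in Proposition 1 cannot be truncated at any block length that is independent of the source.

## V. Applications

### A. Two-Point Sources

Let $s\in\{\pm1\}$ have mean $s_0\in(-1,1)$, and let $P$ be the law of $(s-s_0)/\sqrt{1-s_0^2}$. Define $\Phi(z)=\sum_{j\ge1}z^{2j}/(2j(2j-1))$.

**Corollary 1.** *For this source, (2) holds. For every $R>0$, $\mathsf D(R)$ is given by (1), with*

$$R_P(D)=\Phi(z)-\Phi(s_0),\qquad z=\sqrt{1-(1-s_0^2)D}.$$

*Proof:* With $v=\mathbb E\{s|Y\}$, we have $I(s;Y)=\mathbb E\Phi(v)-\Phi(s_0)$. Error variance $D$ means $\mathbb Ev^2=z^2$. Since $\Phi$ is convex in the square of its argument, $\mathbb E\Phi(v)\ge\Phi(z)$. Equality holds for $v\in\{\pm z\}$, which is feasible because $z\ge|s_0|$. Next,

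$$-D\,R_P'(D)=\frac{(1-z^2)\,\mathrm{artanh}\,z}{2z}=\frac12-\sum_{j\ge1}\frac{z^{2j}}{4j^2-1}.$$

This decreases in $z$ and so increases in $D$. Thus $R_P$ is concave in $\ln D$, and part 3 of Theorem 1 applies. ∎

### B. Nearly Gaussian Sources

**Corollary 2.** *For every $\eta>0$, there is a zero-mean, unit-variance smooth density between $(1-\eta)\gamma$ and $(1+\eta)\gamma$ for which (2) fails with $m=8$.*

*Proof:* Take $N=1$, so that $k=8$, and take $P=P_t$ with $t$ small. If (2) held, every $8$-letter test channel would satisfy

$$\mathrm{Tr}\,q(\mathbf M)-I(\mathbf u;Y)\le\sum_{i=1}^8\left[q(1-\lambda_i)-R_{P_t}(\lambda_i)\right]\le8J_1.$$

Then $J_8\le J_1$, which contradicts Propositions 2 and 3. ∎

## VI. Conclusions

We resolved the question of [2] in the negative. Combining i.i.d. entries before quantization can strictly improve their product, and the block length needed is unbounded over sources. The single-letter formula is nevertheless exact for all sources from $1.772$ bits upward, and for two-point sources at all rates.

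The improvement we exhibit is very small, and we do not give a closed form for $\mathsf D(R)$ at low rates for general sources. The best constants in Theorem 1 remain to be determined.

## Appendix

### A. Proof of Proposition 1

Let $\mathbf M_i$ be the explained covariance of column $i$ of $\mathbf A$ given its message, and define $\mathbf M'_j$ likewise for $\mathbf B$. By independence, the optimal estimate of entry $(i,j)$ is the inner product of the two conditional means. Its MSE is

$$n-\mathrm{Tr}(\mathbf M_i\mathbf M_j')\ \ge\ n-\tfrac12\mathrm{Tr}(\mathbf M_i^2)-\tfrac12\mathrm{Tr}(\mathbf M_j'^2).$$

The columns are independent, so their mutual informations with the message average at most $nR$. Since $\mathsf D_n$ is convex and nonincreasing, the normalized MSE is at least $\mathsf D_n(R)$.

For achievability, fix an $m$-letter test channel with $I(\mathbf u;Y)<mR$, and fix $\eta>0$. Split a column into $L=\lfloor n/m\rfloor$ blocks, and use the distortion $(\mathbf u-\mathbf y)^T\mathbf M(\mathbf u-\mathbf y)$. Shannon's source coding theorem for i.i.d. sources with finite second moment [9] gives, for large $L$, a code of rate below $R$ with distortion at most $\mathrm{Tr}(\mathbf M\mathbf K)+\eta$ per block.

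Let $\tilde{\mathbf M}$ be the $n\times n$ explained covariance of this code, and let $\bar{\mathbf M}$ be the average of its $L$ diagonal blocks. Conditional means minimize the distortion, so $\mathrm{Tr}(\mathbf M\bar{\mathbf M})\ge\mathrm{Tr}(\mathbf M^2)-\eta$. Therefore

$$\mathrm{Tr}(\tilde{\mathbf M}^2)\ge L\,\mathrm{Tr}(\bar{\mathbf M}^2)\ge L\left[2\,\mathrm{Tr}(\mathbf M\bar{\mathbf M})-\mathrm{Tr}(\mathbf M^2)\right]\ge L\left[\mathrm{Tr}(\mathbf M^2)-2\eta\right].$$

Using this code for every column of both matrices gives MSE $n-\mathrm{Tr}(\tilde{\mathbf M}^2)$ per entry. Concatenating two codes achieves the convex envelope, which is continuous for $R>0$. ∎

### B. Proof of Lemma 1

Let $\mathbf e=\mathbf u-\mathbb E\{\mathbf u|Y\}$. The pivot $d_j$ is the minimum of $\mathbf v^T\mathbf K'\mathbf v$ over vectors with $v_j=1$ and $v_i=0$ for $i>j$. For the minimizer, $\mathbf v^T\mathbf e$ equals $u_j$ minus a function of $(Y,u_1,\dots,u_{j-1})$, and its variance is $\mathbf v^T\mathbf K\mathbf v\le d_j$. Hence

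$$I(\mathbf u;Y)\overset{(a)}{=}\sum_jI(u_j;Y,u_1,\dots,u_{j-1})\ge\sum_jR_P(d_j),$$

where $(a)$ uses the chain rule and the independence of the entries.

The matrix $\mathbf L$ has eigenvalues $\sqrt{d_j}$ and singular values $\sqrt{\lambda_j}$. Weyl's inequality [10, Ch. 9] states that the logarithms of the moduli of the eigenvalues of a nonsingular matrix are majorized by the logarithms of its singular values. Concavity of $G$ in $\ln D$ then gives $\sum_jG(d_j)\ge\sum_jG(\lambda_j)$. ∎

### C. Proof of Theorem 1

For $0<a\le D_*$, define

$$G_a(D)=\begin{cases}(1-D)^2,&D\le a,\\ (1-a)^2-2a(1-a)\ln(D/a),&D\ge a.\end{cases}$$

The function $(1-D)^2$ is concave in $\ln D$ for $D\le\frac12$, and the two pieces have the same slope at $a$. So $G_a$ is concave in $\ln D$.

On $[a,1]$, the difference $G_a(D)-(1-D)^2$ has derivative $2[D(1-D)-a(1-a)]/D$. It thus rises from zero until $D=1-a$, and then falls to

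$$(1-a)\left[1-a-2a\ln(1/a)\right]\ge0.$$

Hence $G_a\ge(1-D)^2$ on $(0,1]$. For $a=D_*$, the largest difference is

$$2D_*(1-D_*)\ln\frac1{1-D_*}-D_*^2<0.056.$$

Suppose that $\mu G_a-\Lambda\le R_P$ for some constant $\Lambda$. Apply Lemma 1 with $\mathbf K'=(1-\eta)\mathbf K+\eta\mathbf I$ and let $\eta\downarrow0$. This gives $I(\mathbf u;Y)\ge\mu\mathrm{Tr}(\mathbf M^2)-m\Lambda$, so

$$\Lambda_m(\mu)\le\Lambda\quad\text{for all }m. \tag{8}$$

*Part 2.* By definition, $\mu(1-D)^2-\Lambda_1(\mu)\le R_P(D)$. So (8) holds with $a=D_*$ and $\Lambda=\Lambda_1(\mu)+0.056\mu$. Now use (3) and Proposition 1.

*Part 1.* We first note that

$$R_P(a)\le R_P(D)+\tfrac12\ln(D/a),\qquad 0<a<D\le1. \tag{9}$$

This is a standard refinement argument (cf. [11]). Given a test channel with error $e$ of variance $D$, reveal in addition $e+\sigma Z$, where $\sigma^2=aD/(D-a)$. This costs at most $\frac12\ln(D/a)$ nats, and linear estimation reduces the error variance to $a$.

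For $\mu\ge\mu_*$, choose $a\le D_*$ with $4\mu a(1-a)=1$. For $D\ge a$, (9) gives

$$R_P(D)\ge\mu(1-a)^2-\Lambda_1(\mu)-\tfrac12\ln(D/a)=\mu G_a(D)-\Lambda_1(\mu).$$

The same bound holds for $D\le a$ by definition. By (8), $\Lambda_m(\mu)\le\Lambda_1(\mu)$.

Now let $R\ge\mu_*$. For $\mu<\mu_*$, we have $(\Lambda_1(\mu)+R)/\mu>1$, because $\Lambda_1\ge0$. Thus $1-\mathsf D_m(R)\le(\Lambda_1(\mu)+R)/\mu$ for every $\mu>0$, and (3) gives $\mathsf D_m(R)\ge\mathsf D_1(R)$.

*Part 3.* Take $G=R_P$ and the same $\mathbf K'$ in Lemma 1. Letting $\eta\downarrow0$ gives (2). Bounding each $R_P(\lambda_i)$ below by $\mu(1-\lambda_i)^2-\Lambda_1(\mu)$ then gives $\Lambda_m\le\Lambda_1$. ∎

### D. Proof of Lemma 2

Define

$$F_\delta(y)=\mathbb E\,h\big(y+\sqrt{1-\delta}\,Z\big),\qquad \Psi(\delta)=\sup\{\mathbb EF_\delta(v):\mathbb Ev^2=\delta\}.$$

Consider a one-letter test channel whose conditional mean $v$ has variance $\delta$. Let $\varphi$ be the $\mathcal N(0,1-\delta)$ density, and let $f(u)=\mathbb E_v\{\varphi(u-v)\}/\gamma(u)$. Then

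$$I(u;Y)\overset{(a)}{\ge}\mathbb E\ln\frac{\varphi(u-v)}{f(u)\gamma(u)}=g(\delta)-\mathbb E\ln f(u)\overset{(b)}{\ge}g(\delta)-\varepsilon\,\mathbb EF_\delta(v).$$

Here $(a)$ follows from the nonnegativity of relative entropy, since the ratio is a conditional density of $v$ given $u$ with respect to the law of $v$. Step $(b)$ uses $\ln f\le f-1$ and the fact that $f\gamma$ is the density of $v+\sqrt{1-\delta}\,Z$. It remains to bound $\Psi$.

Put $x=\sin^2y$ and $\mathcal L=-\frac12\partial_y^2$. Then $F_\delta=e^{\delta\mathcal L}\hat h$, and

$$\mathcal Lx^i=2i^2x^i-i(2i-1)x^{i-1}.$$

We exponentiate this triangular operator on cubic polynomials in $x$. Each entry of $e^{\delta\mathcal L}$ equals its leading term in $\delta$ times $1+O(\delta)$. Therefore

$$|F_\delta(y)-p_\delta(x)|\le C\delta(x+\delta+t)^3, \tag{10}$$

where

$$p_\delta(x)=-(x^3-15\delta x^2+45\delta^2x-15\delta^3)-\ell(x^2-6\delta x+3\delta^2).$$

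If $\delta$ is below a small constant, the error in (10) is at most $x^3/2+C(\delta+t)^3$. Also, $p_\delta(x)+x^3/2\le C(\delta+t)^3$ for all $x\ge0$. This proves (4) for such $\delta$. For larger $\delta$, (4) follows from $|h|\le C$.

For (5), direct expansion gives

$$p_\delta(x)=p_\delta(\delta)+\delta(4\ell-18\delta)(x-\delta)-(x-\delta)^2(x+\ell-13\delta), \tag{11}$$

$$p_\delta(\delta)=2\ell\delta^2-16\delta^3=16\,\delta\left[\kappa^2t^2-(\delta-\kappa t)^2\right]. \tag{12}$$

Let $\delta\le14t/13$. Since $k\ge8$, we have $\ell\ge14t\ge13\delta$. With $x=\sin^2v$, we also have $\mathbb Ex\le\mathbb Ev^2=\delta$. Thus (11) yields

$$\mathbb Ep_\delta(x)\le p_\delta(\delta)-\mathbb E\{x(x-\delta)^2\}.$$

Because $x^3\le4x(x-\delta)^2+8\delta^3$, the error in (10) is at most $Ct[x(x-\delta)^2+t^3]$. For small $t$, its first part is absorbed by the negative term above. This proves (5). ∎

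### E. Proof of Proposition 2

Let $e^{\Xi(\mathbf u,\mathbf y)}$ be the ratio of the $\mathcal N(\mathbf y,\mathbf I-t\boldsymbol\Pi)$ density to $\gamma_k$. For a reconstruction point $\mathbf y$,

$$\Xi(\mathbf u,\mathbf y)=(k-1)g(t)+\frac{\|\boldsymbol\Pi\mathbf u\|^2}2-\frac{\|\boldsymbol\Pi\mathbf u-\mathbf y\|^2}{2(1-t)}.$$

Let $f(\mathbf u)=\sum_{\mathbf y}Q(\mathbf y)e^{\Xi(\mathbf u,\mathbf y)}$. All the points have equal norm, so the test channel is $Q(\mathbf y)e^{\Xi}/f(\mathbf u)$. Let $\mathbf M$ be its explained covariance under $P_t^{\otimes k}$, and put $S=\mathrm{Tr}(\boldsymbol\Pi\mathbf M)-(k-1)t$. Then

$$I(\mathbf u;\mathbf y)\overset{(a)}{\le}\mathbb E\,\Xi-\mathbb E\ln f\overset{(b)}{\le}(k-1)g(t)+g'(t)S-\mathbb E\ln f.$$

Step $(a)$ replaces the output law by $Q$. Step $(b)$ uses $\mathbb E\|\boldsymbol\Pi\mathbf u-\mathbf y\|^2\ge k-1-\mathrm{Tr}(\boldsymbol\Pi\mathbf M)$.

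From $\|\mathbf M-t\boldsymbol\Pi\|_F^2\ge0$, $\ \mathrm{Tr}\,\mathbf M\ge\mathrm{Tr}(\boldsymbol\Pi\mathbf M)$ and $\alpha,\beta>0$, we get

$$\mathrm{Tr}\,q(\mathbf M)\ge(k-1)q(t)+q'(t)S.$$

By (6), the terms in $S$ cancel, leaving

$$kJ_k\ge\mathbb E\ln f(\mathbf u)-(k-1)\theta\varepsilon t^3. \tag{13}$$

To estimate $\mathbb E\ln f$, write $\tau=\sqrt t$ and $\mathbf y=\tau\mathbf y_0$, so that

$$\Xi=(k-1)g(\tau^2)-\frac{\tau^2\|\boldsymbol\Pi\mathbf u\|^2-2\tau\mathbf y_0^T\mathbf u+\tau^2\|\mathbf y_0\|^2}{2(1-\tau^2)}.$$

For $\tau\le\frac12$, each $\tau$-derivative of $e^\Xi$ is bounded by a polynomial in $\|\mathbf u\|$ times $e^{C\|\mathbf u\|}$. Taylor's theorem gives

$$f(\mathbf u)=\sum_{j=0}^7\tau^jf_j(\mathbf u)+O\big(t^4e^{\|\mathbf u\|^2/10}\big), \tag{14}$$

where $f_j$ is a polynomial of degree at most $j$ and $f_0=1$. The odd terms vanish because $Q$ is symmetric. Also $f_2=0$, because $\mathbf y_0$ has covariance $\boldsymbol\Pi$ and $\|\mathbf y_0\|^2=k-1$ under $Q$.

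Thus $|f-1|\le Ct^2e^{\|\mathbf u\|^2/10}$. Jensen's inequality gives $f\ge c\,e^{-t\|\mathbf u\|^2}$. The source density is at most $2^k\gamma_k$, so

$$\mathbb E\ln f\ge\mathbb E\Big\{f-1-\frac{(f-1)^2}f\Big\}=\mathbb Ef-1-O(t^4).$$

Now expand the product in

$$\mathbb Ef=\int f\gamma_k\prod_{j=1}^k(1+\varepsilon h(u_j))\,d\mathbf u.$$

The constant term is one. A product of two or more factors $h(u_j)$ is orthogonal to every polynomial of degree at most seven, so by (14) these terms contribute $O(t^4)$.

Under the density $f\gamma_k$, each entry is distributed as $\pm\sqrt{\kappa t}+\sqrt{1-\kappa t}\,Z$. By (10)–(12) and $\sin^2\sqrt{\kappa t}=\kappa t+O(t^2)$, the linear terms contribute

$$\varepsilon kF_{\kappa t}(\sqrt{\kappa t})=16\kappa^2(k-1)\varepsilon t^3+O(t^4).$$

Substituting into (13) gives

$$kJ_k\ge(k-1)\frac{16c_0}N\,\varepsilon t^3-O(t^4).$$

Since $t^4=o(\varepsilon t^3)$, the proposition follows. ∎

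### F. Proof of Proposition 3

Fix $m\le N$. If $\mathbf K$ is singular, Lemmas 1 and 2 give $I(\mathbf u;Y)=\infty$, so assume it is positive definite. Let $\nu_i$ be the eigenvalues of $\mathbf M$, let $\rho=\max_i\nu_i$, and write the pivots of $\mathbf K$ as $1-\delta_j$.

Each pivot lies in $[1-\rho,1]$, and their product is $\det\mathbf K$. Hence

$$0\le\delta_j\le\rho,\qquad \sum_jg(\delta_j)=\sum_ig(\nu_i). \tag{15}$$

Write $J=\mathrm{Tr}\,q(\mathbf M)-I(\mathbf u;Y)$. Lemmas 1 and 2, together with (15) and (7), give

$$J\le-\frac16\sum_i\nu_i(\nu_i-t)^2-\theta\varepsilon t\sum_i\nu_i(2t-\nu_i)+\varepsilon\sum_j\Psi(\delta_j). \tag{16}$$

Suppose the proposition is false. Then there is a sequence $t\to0$, with test channels, along which $J/(\varepsilon t^3)$ stays above a positive constant. Since $J\ge0$, (16) and (4) imply

$$\sum_i\nu_i(\nu_i-t)^2\le C\varepsilon(\rho+t)^3.$$

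The term with $\nu_i=\rho$ forces $\rho\le2t$ once $\varepsilon$ is small. The right side is then $o(t^3)$.

Along a subsequence, each $\nu_i/t$ therefore converges to $0$ or $1$. Let $r$ be the number converging to $1$. Passing to a further subsequence, (15) gives $\delta_j/t\to\pi_j\in[0,1]$ with $\sum_j\pi_j=r$. In particular, (5) eventually applies to every $\delta_j$.

Dropping the first sum in (16), we obtain

$$\limsup\frac J{\varepsilon t^3}\le(16\kappa^2-\theta)r-16\sum_j\pi_j(\pi_j-\kappa)^2=16\Big[\frac{c_0r}N-\sum_j\pi_j(\pi_j-\kappa)^2\Big].$$

This is zero if $r=0$. If $1\le r\le N$, it is nonpositive by the definition of $c_0$. Both cases contradict the choice of the sequence. ∎

### G. Proof of Theorem 2

By Propositions 2 and 3, we can fix $t$ such that $\alpha,\beta>0$ and $J_k>\max_{m\le N}J_m$. Put $w=\beta/(2\alpha)$ and $\mu=\alpha(1+w)^2$.

Let $u'\sim P_t$. Independently, let $\xi$ take each of the values $\pm\sqrt{w/p}$ with probability $p/2$, and let it be zero otherwise. Choose $p>0$ so small that the entropy of $\xi$ satisfies

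$$H(\xi)<J_k-\max_{m\le N}J_m.$$

Let $P$ be the law of $u=(u'+\xi)/\sqrt{1+w}$. It has zero mean, unit variance and a smooth positive density. For every symmetric $m\times m$ matrix $\mathbf M'$,

$$\mu\,\mathrm{Tr}\bigg[\Big(\frac{w\mathbf I+\mathbf M'}{1+w}\Big)^2\bigg]=m\alpha w^2+\mathrm{Tr}\,q(\mathbf M'). \tag{17}$$

Take any $m$-letter test channel for $P$, with $Y$ generated from $\mathbf u$. The pair $(Y,\boldsymbol\xi)$ is a test channel for $\mathbf u'$, with some explained covariance $\mathbf M'$. It satisfies

$$I(\mathbf u';Y,\boldsymbol\xi)=I(\mathbf u';Y|\boldsymbol\xi)\le I(\mathbf u',\boldsymbol\xi;Y)=I(\mathbf u;Y).$$

Revealing $\boldsymbol\xi$ can only increase the explained covariance of $\mathbf u$. Moreover, $\boldsymbol\xi$ is uncorrelated with $\mathbb E\{\mathbf u'|Y,\boldsymbol\xi\}$. Hence $(1+w)\mathbf M\preceq w\mathbf I+\mathbf M'$. The trace of the square is monotone on positive semidefinite matrices, so (17) gives

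$$\Lambda_m(\mu)\le\alpha w^2+J_m.$$

Conversely, let $Y'$ be a $k$-letter test channel for $\mathbf u'$, independent of $\boldsymbol\xi$, and set $Y=(Y',\boldsymbol\xi)$. Then $(1+w)\mathbf M=w\mathbf I+\mathbf M'$ and $I(\mathbf u;Y)\le I(\mathbf u';Y')+kH(\xi)$. Therefore

$$\Lambda_k(\mu)\ge\alpha w^2+J_k-H(\xi)>\bar\Lambda,\qquad\text{where }\bar\Lambda=\max_{m\le N}\Lambda_m(\mu).$$

Pick a $k$-letter test channel whose normalized objective in (3) exceeds $\bar\Lambda$, and put $R=I(\mathbf u;Y)/k$. This rate is finite. It is positive because $\bar\Lambda\ge0$ forces $\mathbf M\ne\mathbf 0$. By Proposition 1 and (3),

$$1-\mathsf D(R)\ge\frac{\mathrm{Tr}(\mathbf M^2)}k>\frac{\bar\Lambda+R}\mu\ge1-\mathsf D_m(R),\qquad m\le N.$$

The bound $(\bar\Lambda+R)/\mu$ is affine in $R$, so it also covers time sharing among these block lengths. ∎
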